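\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\Tr}{\operatorname{Tr}}\newcommand{\tr}{\operatorname{tr}}
\newcommand{\OpA}{\operatorname{Op}^A}\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\jp}[1]{\langle #1\rangle}\newcommand{\norm}[1]{\|#1\|}
\newcommand{\one}{\mathbf 1}\newcommand{\Sone}{\mathfrak S_1}
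\newcommand{\ii}{\mathbf i}\newcommand{\jj}{\mathbf j}\newcommand{\kk}{\mathbf k}
\newcommand{\cA}{\mathcal A}\newcommand{\cK}{\mathcal K}\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}\newcommand{\cD}{\mathcal D}\newcommand{\cI}{\mathcal I}
\newcommand{\Bl}{\mathbb B}\newcommand{\Cy}{\mathsf C}\newcommand{\Meff}{M_{\rm eff}}
\newcommand{\sff}{{\rm f}}\newcommand{\stt}{{\rm t}}

\title{\bf Interface currents of magnetized differential systems:\\ a local bulk--interface correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies the current $\sigma_I=\Tr i[H,P]\varphi'(H)$ along interfaces between insulators described by magnetic differential systems, elliptic or with asymptotically flat bands. Bal recently proved that $2\pi\sigma_I=J_+-J_-+\Cy$ for constant bulks, under a freezing condition on the wall and a weak-field condition on field-free bulks. We remove both conditions, and we allow bulks with arbitrary smooth coefficients and fields. The Kubo formula of such a bulk is represented by a function $J(u)$, equal to an integer minus a normalized Berry phase at infinite momentum.

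The correspondence is moreover local. Outside the bulks, smoothness and the flat-band gap are needed only in an arbitrarily thin neighborhood of the cut through which the current is measured. The rest of the wall may be rough, may contain holes, and may join any number of bulks in any geometry transverse to the cut. As an application, we exhibit a compactly supported potential in an insulator whose current is $2$ through one line and $0$ through a parallel line.
\end{abstract}

\section{Introduction}\label{sec:intro}
This paper studies the current carried by an interface between two-dimensional insulators that are described by differential systems in a magnetic field. The observable is
\begin{equation}\label{eq:sigma}
 \sigma_I=\Tr\, i[H,P]\,\varphi'(H),
\end{equation}
in which $P$ passes from $0$ to $1$ across a cut through the sample, and $\varphi'$ is a density of unit mass supported near an energy $\alpha$ in a gap of the insulators. For lattice Hamiltonians, $2\pi\sigma_I$ is a difference of integer Hall conductances \cite{EG,EGS,DZ}. For the Dirac, shallow-water and Maxwell operators, the Fermi projection is not locally compact, and infinite momenta contribute to this relation.

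The most general correspondence that we know for such systems is due to Bal \cite[Theorem~2.10]{Bal26}. It allows any order and matrix size, and principal symbols with a kernel of constant rank. It reads
\begin{equation}\label{eq:BIC}
 2\pi\sigma_I=J_+-J_-+\Cy ,
\end{equation}
where $J_\pm$ are the Hall conductivities of the two bulks, in general not integers, and $\Cy$ is the integral across the wall of a Chern form at infinite momentum. The proof deforms the wall into a translation-invariant one between magnetized bulks. It therefore requires constant coefficients and fields outside a strip, a freezing condition (F) on walls that are not translation invariant, and a weak-field condition (W) on bulks without field. Quantization alone is obtained in \cite[Theorem~2.8]{Bal26} under a weaker hypothesis (N$'$), which allows arbitrary gapped bulks.

We prove \eqref{eq:BIC} under (N$'$) alone (Corollary~\ref{cor:straight}). Thus (F) and (W) are unnecessary, and the bulks need not be constant, periodic or ergodic. For such bulks, the number $J$ becomes a function $J(u)$, which represents the Kubo formula and satisfies $J+\Theta/2\pi\in\Z$, with $\Theta(u)$ a Berry phase (Theorem~\ref{thm:bulk}).

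Our main result, Theorem~\ref{thm:main}, also dispenses with most of (N$'$). Inside the wall, we assume a differential structure and a flat-band gap only near the cut. Elsewhere in the wall, $H$ is any self-adjoint operator that does not couple the two sides of the cut. The walls and the cut may be curved, and several bulks may meet. The structure required near the cut is weaker than the Douglis--Nirenberg condition of \cite{Bal26} (Example~\ref{ex:six}). In this generality the current is not conserved along the wall, and the formula computes its jumps (Example~\ref{ex:sink}). We do assume spectral gaps in the bulks; mobility gaps are not treated.

The proof does not deform $H$. An energy estimate shows that a smoothed Fermi operator $f(H)$ is pseudo-differential near the cut, whatever $H$ does elsewhere. An algebraic identity then writes the difference between the interface current and the Kubo traces as the trace of a sum of commutators. On a lattice this trace vanishes. Here it is a flux at infinite momentum, equal to $\Cy$.

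\smallskip
\noindent\textbf{Related work and outline.} The closest work is \cite{Bal26}, from which we take the class of operators and the form of \eqref{eq:BIC}. It extends \cite{Bal22,QB21,QB22}; see \cite{CMS} for Dirac--Landau operators and \cite{BEC} for boundary conditions. Kellendonk and Stoiber \cite{KS} obtain a correspondence for relative invariants of pairs of comparable operators. Curved geometries are treated for lattice models by Drouot and Zhu \cite{DZ}, and for locally trace-class projections by Ludewig and Thiang \cite{LT} and by Martinian and Stoiber \cite{MS}. The bulk invariants in these three works are integers, and no term $\Cy$ appears.

Several of our tools are known. Projections commuting with a system, and their relation to its Heaviside function on closed manifolds, are studied in \cite{CV}. Traces of commutators appear as boundary terms in \cite{HH,MN}. The comparison of edge and Kubo traces follows the lattice arguments of \cite{EG,EGS}, and the geometric step in Theorem~\ref{thm:bulk} is an argument of coarse cohomology \cite{Roe,LT}. Absorption of protected waves is described physically in \cite{FS,BCNMS}.

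Section~\ref{sec:results} states the results. Section~\ref{sec:examples} verifies the hypotheses and gives examples. Section~\ref{sec:local} contains the local estimates, section~\ref{sec:bulk} the trace formula and the bulk theorem, and section~\ref{sec:interface} the proof of the correspondence.

\smallskip
\noindent\textbf{Notation.} Positions are $u=(x,y)$ and momenta are $k$. We identify $\theta=k/|k|$ with its angle and set $\theta^\perp=(-\sin\theta,\cos\theta)$. The plane is oriented by $dx\wedge dy$, $\Bl(u,r)$ is an open ball, and $\jp\cdot=(1+|\cdot|^2)^{1/2}$. The class $S^\mu$ consists of the matrix symbols with $|\partial_u^\gamma\partial_k^\beta b|\le C\jp k^{\mu-|\beta|}$. The trace class is $\Sone$, with norm $\norm\cdot_{\Sone}$. We use that $\Tr ST=\Tr TS$ whenever $S,T$ are bounded and both products are trace class \cite[Ch.~3]{Simon}. A \emph{switch} is a smooth real function on $\R$ equal to $0$ near $-\infty$ and to $1$ near $+\infty$.

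\section{Setting and main results}\label{sec:results}
Section~\ref{sec:ops} defines the operators. Section~\ref{sec:bulkres} describes the bulk invariant, and section~\ref{sec:main} states the correspondence. Throughout, we fix $\alpha\in\R$ and $\delta>0$, and we set $\cE=(\alpha-\delta,\alpha+\delta)$.

\subsection{Operators and split symbols}\label{sec:ops}
Let $B\in C_b^\infty(\R^2)$ be a real field, $A$ a smooth potential of $B$, and $\Pi=-i\nabla-A$. The kernel of the magnetic Weyl quantization $\OpA(b)$ is the Weyl kernel of $b$ multiplied by $e^{-i\int_{[u,u']}A}$. We use the following gauge-covariant facts \cite{IMP,IMP2}.

\smallskip\noindent
(M1) We have $\OpA(b)^*=\OpA(b^*)$ and $\OpA(b)\OpA(c)=\OpA(b\sharp c)$, where $\sharp:S^\mu\times S^{\mu'}\to S^{\mu+\mu'}$ is continuous. There is an expansion
\[
 b\sharp c\sim bc+\tfrac i2\{b,c\}+\cdots,\qquad \{b,c\}=\nabla_ub\cdot\nabla_kc-\nabla_kb\cdot\nabla_uc ,
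\]
with continuous remainders. Its $l$-th term lies in $S^{\mu+\mu'-l}$ and is bidifferential, with coefficients polynomial in $B$ and its derivatives.

\smallskip\noindent
(M2) The operator $\Lambda^\sigma=(1+\Pi^2)^{\sigma/2}$ has a scalar symbol in $\jp k^\sigma+S^{\sigma-1}$. The norm $\norm v_\sigma=\norm{\Lambda^\sigma v}$ defines the magnetic Sobolev space $H^\sigma_A$, in which $C_c^\infty$ is dense. For $b\in S^\mu$, the norm of $\OpA(b):H_A^\sigma\to H_A^{\sigma-\mu}$ is bounded by a seminorm of $b$.

\smallskip
A \emph{differential operator} is $L=\OpA(a)$ on $\C^n$-valued functions, where $a$ is a Hermitian polynomial of degree $m\ge1$ in $k$ with coefficients in $C_b^\infty$. This includes the Peierls and factorized operators of \cite{Bal26}. A \emph{formal symbol} of order $\mu\in\Z$ over an open set $\Omega$ is a series $\sum_{l\le\mu}c_l(u,k)$, where $c_l$ is homogeneous of degree $l$ in $k$ and has bounded derivatives of all orders on $\Omega\times S^1$. The expansion in (M1) defines the product $\sharp$ of formal symbols.

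\begin{definition}[split operators]\label{def:split}
The operator $L$ is \emph{split over $\Omega$} if there are finitely many Hermitian formal symbols $e_j$ of order $0$ over $\Omega$, with principal symbols $E_j$, and signs $\varsigma_j$, such that the following holds.

(i) $\sum_je_j=1$, $e_j\sharp e_j=e_j$, $e_j\sharp e_{j'}=0$ for $j\ne j'$, and $a\sharp e_j=e_j\sharp a$.

(ii) $(a-\alpha)\sharp e_j$ has order $m_j\ge0$, and its part $h_j$ of degree $m_j$ satisfies $\varsigma_jh_j\ge c_jE_j$ on $\Omega\times S^1$. Here $c_j>0$, and $c_j=\delta$ if $m_j=0$.

We set $e^\pm=\sum_{\varsigma_j=\pm}e_j$, and we denote by $E^\infty(u,\theta)$ the principal symbol of $e^-$.
\end{definition}
By Corollary~\ref{cor:compare}(c), $E^\infty$ depends only on the operator. It is the occupied projector at infinite momentum. We associate with it the $1$-form
\begin{equation}\label{eq:omega}
 \omega=\frac i{2\pi}\Bigl(\int_{S^1}\tr\bigl(E^\infty[\nabla_uE^\infty,\partial_\theta E^\infty]\bigr)\,d\theta\Bigr)\cdot du .
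\end{equation}
Its integral along a path $\gamma$ is the integral of the Chern form $c_1(E^\infty)=\frac i{2\pi}\tr(E^\infty dE^\infty\wedge dE^\infty)$ over $\gamma\times S^1$. If $\Omega$ is contractible, the range of $E^\infty$ has a smooth orthonormal frame $\psi$ on $\Omega\times S^1$. The \emph{Berry phase} $\Theta(u)=i\int_{S^1}\tr(\psi^*\partial_\theta\psi)\,d\theta$ is then defined up to a constant in $2\pi\Z$, and $d\Theta=2\pi\omega$, because $\tr(E^\infty dE^\infty\wedge dE^\infty)=d\tr(\psi^*d\psi)$.

We recall the hypotheses of \cite{Bal26}. The symbol has \emph{constant rank} if $\dim\ker a_m(u,\theta)$ is constant and the nonzero eigenvalues of $a_m(u,\theta)$ are bounded away from $0$. Condition (N1) requires constant rank and a classical symbol $U=[V_\sff,V_\stt]$ of order $0$ with two properties. First, its principal symbol is unitary, and that of $V_\sff$ spans $\ker a_m$. Second, the blocks $\tilde a_{\sff\sff}$, $\tilde a_{\stt\sff}$ and $\tilde a_{\stt\stt}$ of $\tilde a=U^*\sharp a\sharp U$ have orders $0$, $\frac m2$ and $m$. The part of degree $0$ of $\tilde a_{\sff\sff}-\tilde a_{\sff\stt}\tilde a_{\stt\stt}^{-1}\tilde a_{\stt\sff}$ is denoted by $\Meff$. The flat-band gap (N3) requires that $\Meff(u,\theta)$ have no eigenvalue in $\cE$.

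\begin{proposition}[sufficient conditions]\label{prop:suff}
Let $a$ have constant rank over $\Omega$. If the kernel is trivial, then $L$ is split over $\Omega$. Otherwise the following holds.

(a) Let $V$ be a rectangular formal symbol of order $0$ whose principal symbol $V_0$ is an isometry onto $\ker a_m$. Assume that $(a-\alpha)\sharp V$ has order $m'\ge0$, and that its part $h$ of degree $m'$ satisfies $|V_0^*hw|\ge c_1|w|$ on $\Omega\times S^1$, with $c_1>0$, and $c_1=\delta$ if $m'=0$. Then $L$ is split over $\Omega$, and
\[
 E^\infty=\one_{(-\infty,0)}(a_m)+V_0\one_{(-\infty,0)}(V_0^*h)V_0^* .
\]

(b) If (N1) and (N3) hold for $u\in\Omega$, then (a) applies with $m'=0$ and $V_0^*h=\Meff-\alpha$. In particular, $E^\infty$ is the projector used in \cite{Bal26}.

(c) If (a) applies on a half-plane on which $a$ and $B$ are constant, then the operator with this constant symbol and field is split over $\R^2$.
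\end{proposition}
The proof is given in section~\ref{sec:examples}.

\subsection{The bulk}\label{sec:bulkres}
An operator split over $\R^2$ is essentially self-adjoint on $C_c^\infty$ (Proposition~\ref{prop:local}(a)). We call it an \emph{insulator} if its closure has no spectrum in $\cE$. Two closed sets $Z,Z'$ are \emph{transverse} if, for some $c,\kappa>0$,
\[
 \jp{\dist(u,Z)}\,\jp{\dist(u,Z')}\ge c\jp u^\kappa\qquad(u\in\R^2).
\]
For an operator $Y$ and functions $p,q$, we set
\[
 \Xi_Y(p,q)=Y[[Y,p],[Y,q]],\qquad \tau_Y(p,q)=2\pi i\Tr\Xi_Y(p,q).
\]

\begin{theorem}[the bulk invariant]\label{thm:bulk}
Let $F$ be the spectral projection of an insulator onto $(-\infty,\alpha)$. There is a unique smooth function $J$ on $\R^2$ with the following property. For all $p,q\in C_b^\infty$ such that $\supp dp$ and $\supp dq$ are transverse, $\Xi_F(p,q)$ is trace class and
\begin{equation}\label{eq:kubo}
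 \tau_F(p,q)=\int_{\R^2}J\,dp\wedge dq .
\end{equation}

(a) The function $J$ is bounded, $dJ=-\omega$, and the constant $J+\Theta/2\pi$ is an integer.

(b) For every square $\mathsf S$ of side $r\ge1$, we have $2\pi i\Tr\bigl(\one_{\mathsf S}\Xi_F(x,y)\one_{\mathsf S}\bigr)=\int_{\mathsf S}J\,du+O(r)$.
\end{theorem}
We call $J$ the \emph{Hall function}. For a constant symbol and field, $F$ commutes with the magnetic translations, so $J$ is constant by uniqueness. By (b), it is $2\pi i$ times the trace per unit area of $\Xi_F(x,y)$, which is the definition of $J(a,B;\alpha)$ in \cite{Bal26}. If $B=0$, then $F$ is a Fourier multiplier $E_\alpha(k)$, and $\Xi_F(x,y)$ is the multiplier $-E_\alpha[\partial_{k_1}E_\alpha,\partial_{k_2}E_\alpha]$. Hence $J=-\int_{\R^2}c_1(E_\alpha)$, again as in \cite{Bal26}.

\subsection{The interface current and the main result}\label{sec:main}
Let $H$ be a self-adjoint operator on $L^2(\R^2;\C^n)$. We say that $H$ \emph{agrees} with a differential operator $L$ on an open set $\Omega$ if $C_c^\infty(\Omega)\subset\cD(H)$ and $H=L$ on this space. By duality, $H\psi=L\psi$ as distributions on $\Omega$ for all $\psi\in\cD(H)$.

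Let $P\in C_b^\infty(\R^2)$ be real and nonconstant. Its \emph{section} is $\Sigma=\supp(P^2-P)$, and $\Sigma_r=\{u:\dist(u,\Sigma)<r\}$.

\begin{hypothesis}[{\bf S}]\label{hyp:S}
(S1) There are disjoint open sets $\Omega_1,\dots,\Omega_N$, $N\ge0$, and insulators $H_\nu$ such that $H$ agrees with $H_\nu$ on $\Omega_\nu$. The \emph{wall} $\cW=\R^2\setminus\bigcup_\nu\Omega_\nu$ is nonempty and transverse to $\Sigma$.

(S2) For some $\varepsilon>0$, $H$ agrees on $\Sigma_{6\varepsilon}$ with a differential operator $L$ that is split over $\Sigma_{6\varepsilon}$.

(S3) If $\psi\in\cD(H)$ vanishes on $\Sigma_r$ for some $r>0$, then $P\psi\in\cD(H)$ and $HP\psi=PH\psi$.
\end{hypothesis}
Condition (S3) says that the two sides communicate only through the section. It holds for the maximal realization of a differential operator plus any bounded measurable matrix potential. It also holds on domains with holes away from $\Sigma$, with local boundary conditions; one extends $H$ by $0$ on the holes. We show in section~\ref{sec:interface} that $HP-PH$ equals the differential operator $[L,P]$ on the range of $\varphi'(H)$, so that \eqref{eq:sigma} is unambiguous.

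\begin{theorem}[bulk--interface correspondence]\label{thm:main}
Assume (S), and let $\varphi$ be a switch with $\varphi'\in C_c^\infty(\cE)$. Then $i[H,P]\varphi'(H)$ is trace class, $2\pi\sigma_I$ is an integer, and
\begin{equation}\label{eq:main}
 2\pi\sigma_I=\sum_{\nu=1}^N\int_{\R^2}J_\nu\,dP\wedge d\eta_\nu+\int_{\R^2}\eta_0\,dP\wedge\omega .
\end{equation}
Here $J_\nu$ is the Hall function of $H_\nu$, and $\omega$ is the form \eqref{eq:omega} of $L$. The $\eta_\nu$ are any smooth functions with $\supp\eta_\nu\subset\Omega_\nu$ such that $\eta_0=1-\sum_{\nu\ge1}\eta_\nu$ has $\Sigma\cap\supp\eta_0$ compact.
\end{theorem}
If $\omega=d\Theta/2\pi$ near $\Sigma$, integration by parts turns \eqref{eq:main} into
\begin{equation}\label{eq:integer}
 2\pi\sigma_I=\sum_{\nu=1}^N\int_{\R^2}\Bigl(J_\nu+\frac\Theta{2\pi}\Bigr)\,dP\wedge d\eta_\nu .
\end{equation}
The factors $J_\nu+\Theta/2\pi$ are locally constant integers, and $\int dP\wedge d\eta_\nu$ plays the role of the intersection number of \cite{DZ}. If $P$ has compact support, one may take $N=0$. The flux into a bounded region is then $\int dP\wedge\omega$, with no bulk gap assumed. For straight sections, we obtain the following.

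\begin{corollary}[straight sections]\label{cor:straight}
Let $P=P(x)$ be a switch, and let $I$ be an open interval containing $\supp P'$. Assume that $H$ agrees with insulators $H_\pm$ on $\Omega_\pm=\{\pm y>y_0\jp x^\gamma\}$, for some $y_0>0$ and $\gamma\ge0$. Assume also that $H$ agrees on $I\times\R$ with an operator split over $I\times\R$, and that (S3) holds. Then, for $x_0\in I$ and $(x_0,y_\pm)\in\overline{\Omega_\pm}$,
\begin{equation}\label{eq:straight}
 2\pi\sigma_I=J_+(x_0,y_+)-J_-(x_0,y_-)+\int_{[y_-,y_+]\times S^1}c_1\bigl(E^\infty(x_0,\cdot,\cdot)\bigr),
\end{equation}
with the orientation $dy\wedge d\theta$. In particular, \eqref{eq:straight} holds for all switches under hypothesis (N$'$) of \cite{Bal26}, and Theorem~2.10 of \cite{Bal26} holds without (TI), (F) and (W).
\end{corollary}
Here (N$'$) means that $H$ satisfies (N1) and (N3) on $\R^2$, and agrees on $\{\pm y>y_0\}$ with operators $H_\pm$ that satisfy (N1), (N3) and have no spectrum in $\cE$. The remaining hypothesis (N) of \cite[Theorem~2.10]{Bal26} consists of (N1), (N3), constant coefficients and fields on $\{\pm y\ge y_0\}$, and a gap of both constant bulk operators. Theorem~\ref{thm:main} and the corollary are proved in section~\ref{sec:interface}.

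\section{Verification of the hypotheses and examples}\label{sec:examples}
Until the end of the proof of Proposition~\ref{prop:suff}, products of formal symbols are $\sharp$-products, and products of their homogeneous parts are pointwise. An idempotent formal symbol of negative order vanishes. If $e$ has order $0$ and $g=e^2-e$ has order $-l<0$, then Fedosov's formula \cite{Fed}
\begin{equation}\label{eq:fed}
 e^\natural=\tfrac12+(e-\tfrac12)(1+4g)^{-1/2},
\end{equation}
understood as a binomial series, defines an idempotent with $e^\natural-e$ of order $-l$. It is Hermitian if $e$ is, and it equals $e$ on open sets where $g=0$. The next lemma is standard; compare \cite{CV}.

\begin{lemma}\label{lem:proj}
Let $c$ be a Hermitian formal symbol of order $\mu$.

(a) Let $e,e'$ be idempotents commuting with $c$, whose principal symbols $E,E'$ are spectral projectors of $c_\mu$ for disjoint sets. Then $ee'=0$.

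(b) Let $E$ be the spectral projector of $c_\mu$ for a half-line whose endpoint is at positive distance from the spectra of the $c_\mu(u,\theta)$, $(u,\theta)\in\Omega\times S^1$. There is a unique idempotent with principal symbol $E$ that commutes with $c$, and it is Hermitian.
\end{lemma}
\begin{proof}
(a) If $ee'\ne0$, its leading term $d$ satisfies $d=EdE'$ and $[c_\mu,d]=0$. Since the spectral sets are disjoint, $d=0$, a contradiction.

(b) Uniqueness follows from (a) applied to $(e,1-e')$ and to $(1-e,e')$. For existence, start from $e=E^\natural$. Suppose that $e$ is a Hermitian idempotent and that $[c,e]$ has order $\mu-l$, with $l\ge1$. Since $[c,e]=e[c,e]+[c,e]e$, its part $d$ of degree $\mu-l$ is off-diagonal with respect to $E$. It is also skew-Hermitian. By the uniform spectral separation, $[c_\mu,b]=-d$ has a Hermitian off-diagonal solution $b$ of degree $-l$ with bounded derivatives. Then $(e+b)^2-(e+b)$ has order $-l-1$, and the commutator of $c$ with $(e+b)^\natural$ has order $\mu-l-1$. The iteration changes each homogeneous term finitely many times.
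\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:suff}]
Lemma~\ref{lem:proj} with $c=a$ gives orthogonal idempotents $e_\stt^\pm$ for the positive and negative spectra of $a_m$. They satisfy Definition~\ref{def:split}(ii) with order $m$. Let $e_\sff=1-e_\stt^+-e_\stt^-$. If the kernel is trivial, then $e_\sff=0$ and we are done.

(a) The symbol $\pi=e_\sff V(V^*e_\sff V)^{-1}V^*e_\sff$ is idempotent, satisfies $\pi e_\sff=e_\sff\pi=\pi$, and has the principal symbol of $e_\sff$. Hence $\pi=e_\sff$, and
\[
 c:=(a-\alpha)e_\sff=e_\sff\,(a-\alpha)V\,(V^*e_\sff V)^{-1}V^*e_\sff .
\]
This Hermitian symbol has order $m'$ and leading term $V_0(V_0^*h)V_0^*$. Lemma~\ref{lem:proj}(b) gives idempotents $e_\sff^\pm$ commuting with $c$, for the positive and negative spectra of this term. The idempotent $1-e_\sff$ commutes with $c$ and corresponds to the eigenvalue $0$. By Lemma~\ref{lem:proj}(a), these three idempotents are mutually orthogonal. Thus $e_\sff-e_\sff^+-e_\sff^-$ is an idempotent of negative order, and it vanishes. Finally, $(a-\alpha)e_\sff^\pm=ce_\sff^\pm=e_\sff^\pm c=e_\sff^\pm(a-\alpha)$. The four symbols $e_\stt^\pm,e_\sff^\pm$ therefore split $L$.

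(b) The block $\tilde a_{\stt\stt}$ is elliptic of order $m$. Let $V=V_\sff-V_\stt\tilde a_{\stt\stt}^{-1}\tilde a_{\stt\sff}$, which has the principal symbol of $V_\sff$. The blocks of $U^*aV$ are $\tilde a_{\sff\sff}-\tilde a_{\sff\stt}\tilde a_{\stt\stt}^{-1}\tilde a_{\stt\sff}$ and $0$. Since $U^*$ is invertible, $aV$ has order $0$ and leading term $V_0\Meff$.

(c) Translations mapping the half-plane into itself preserve $a$ and the product. By uniqueness, they preserve $e_\stt^\pm$, and then $e_\sff^\pm$. These symbols are thus independent of $u$, and the same series split the constant symbol over $\R^2$.
\end{proof}

In the examples, $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices and $k^\perp=|k|\theta^\perp$.

\begin{example}[disordered Dirac operators]
For an elliptic insulator of odd order, $E^\infty(u,-\theta)=1-E^\infty(u,\theta)$. The frames $\psi(u,\theta)$ and $\psi(u,-\theta)$ have the same Berry phase and together form a unitary matrix, so $2\Theta\in2\pi\Z$. Hence $J$ is a constant in $\frac12\Z$. For $k\cdot\sigma+W(u)$ we have $\Theta=-\pi$. Thus $J\in\frac12+\Z$ in every gap, for every Hermitian $W\in C_b^\infty$ and every field $B\in C_b^\infty$.
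\end{example}

\begin{example}[rough equatorial walls]
The shallow-water operator with Coriolis parameter $f$ has order one. Proposition~\ref{prop:suff}(a) applies wherever $f$ is smooth, with $V=(0,\theta^\perp)$ and $V_0^*h=-\alpha$, and $E^\infty$ does not depend on $u$. Let $f=f_\pm$ in $\Omega_\pm$ and $0<|\alpha|<\min|f_\pm|$. Then $2\pi\sigma_I=J_+-J_-$, which equals $\sgn f_--\sgn f_+$ \cite[Examples~3.2]{Bal26}. By Corollary~\ref{cor:straight}, this holds for every bounded measurable $f$ that is smooth near the section. Jumps of $f$ that cross the section can change the current \cite{BY}; jumps elsewhere cannot.
\end{example}

\begin{example}[beyond the Douglis--Nirenberg class]\label{ex:six}
Let $B>0$ be constant and $a=a_6+W(u)$, with $a_6=|k|^4k^\perp(k^\perp)^T$. For $W=g\sigma_2$, condition (N1) fails in every frame \cite[Proposition~3.1(e)]{Bal26}. The proof of \cite[Proposition~A.9]{Bal26} computes the $2\times2$ blocks of $\OpA(a_6)$ in the Hermite basis. The Cayley--Hamilton identity for these blocks reads, in $\sharp$-products,
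\[
 a_6^2-(b^3+17B^2b)\,a_6=\tfrac74B^2(b^4-10B^2b^2+45B^4),\qquad b=|k|^2-2B\sigma_2 .
\]
Let $e_\sff$ be the idempotent constructed above for $a_6$, and let $c=a_6\sharp e_\sff$, which has order at most $5$. Multiplying the identity by $e_\sff$ and inverting $b^3+17B^2b-c$ shows that $c$ has order $2$ and leading term $-\frac74B^2|k|^2\theta\theta^T$. Proposition~\ref{prop:suff}(a) applies with $V=e_\sff\sharp\theta$ and $m'=2$. Hence $\OpA(a)$ is split at every energy, for every Hermitian $W\in C_b^\infty$.
\end{example}

\begin{example}[a source and a sink]\label{ex:sink}
On $\C^2\otimes\C^2$, let $B=0$, $\alpha=0$, $\delta=1$, and
\[
 a=\bigl(k^\perp(k^\perp)^T+1\bigr)\otimes\sigma_3+W(u).
\]
For $W=0$, this is an insulator. Let the smooth functions $\beta_1(y)$ and $\beta_2(y)$ rise from $0$ to $\pi$ inside $(-1,0)$ and $(0,1)$ respectively. Choose $W$ smooth and Hermitian, supported in $[-2,2]\times[-1,1]$, and such that for $|x|\le1$,
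\[
 1\otimes\sigma_3+W=\cos(\beta_1+\beta_2)\,1\otimes\sigma_3+\sin\beta_1\,(\sigma_3\otimes\sigma_1+\sigma_1\otimes\sigma_2)+\sin\beta_2\,1\otimes\sigma_1 .
\]
Over $\{|x|<1\}$, Proposition~\ref{prop:suff}(a) applies with $V=\theta\otimes1$ and $V_0^*h=d\cdot\sigma$, where
\[
 d=\bigl(\sin\beta_1\cos2\theta+\sin\beta_2,\ \sin\beta_1\sin2\theta,\ \cos(\beta_1+\beta_2)\bigr)
\]
is a unit vector. The two bulks coincide, so \eqref{eq:straight} gives, for $\supp P'\subset(-1,1)$,
\[
 2\pi\sigma_I=\frac1{4\pi}\int d\cdot(\partial_yd\times\partial_\theta d)\,dy\,d\theta=\int\beta_1'\sin\beta_1\,dy=2 .
\]
For $\supp P'\subset(2,\infty)$ or $\supp P'\subset(-\infty,-2)$, it gives $0$. Two units of current thus appear on one side of the defect and disappear on the other. Convex combinations of these switches give every value in $[0,2]$. Hence quantization fails in general if the operator is not split over the whole section.
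\end{example}

\section{Local estimates}\label{sec:local}
This section shows that $f(H)$ is pseudo-differential wherever $H$ is split, and that it is exponentially close to the bulk projection inside a bulk. Both facts follow from one energy estimate.

Fix $0<\delta''<\delta'<\delta$, and set $\cE'=[\alpha-\delta'',\alpha+\delta'']$. A \emph{Fermi function} is a smooth real function equal to $1$ on the left of $\cE'$ and to $0$ on its right. We write $z=\lambda+it$, and $\norm T_{0\to\sigma}$ for the norm of $T:L^2\to H_A^\sigma$. For an open set $O$, let $O^\varrho=\{u:\dist(u,\R^2\setminus O)>\varrho\}$.

A \emph{realization} over $\Omega^\varrho$ of a formal symbol $c$ is an operator $\OpA(\tilde c)$ whose kernel is supported in $\{|u-u'|\le1\}$, where $\tilde c$ is classical with expansion $c$ over $\Omega^\varrho$. It is obtained by a cut-off in $u$, asymptotic summation and truncation of the kernel. By (M1), identities between formal symbols hold for their realizations modulo $\OpA(S^{-\infty})$, after multiplication by a cut-off supported in $\Omega^\varrho$.

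If $b$ is classical of order $\mu$ with Hermitian principal symbol at least $c|k|^\mu$, then $\OpA(b)=T^*T+\frac c2\Lambda^\mu$ modulo order $\mu-1$, for some $T$ of order $\frac\mu2$. This gives G{\aa}rding's inequality
\begin{equation}\label{eq:garding}
 \operatorname{Re}\jp{w,\OpA(b)w}\ge\tfrac c4\norm w_{\mu/2}^2-C\norm w_{\mu/2-1}^2 .
\end{equation}
Let $\chi_u$ be the translate to $u$ of a cut-off equal to $1$ on $\Bl(0,1)$ and supported in $\Bl(0,\frac32)$. After a gauge change, $A$ has uniformly bounded derivatives on $\Bl(u,2)$. Since the embedding $H_0^3(\Bl(0,2))\subset L^2$ is trace class,
\begin{equation}\label{eq:tc}
 \norm{\chi_uT}_{\Sone}\le C\norm{\chi_uT}_{0\to3}\qquad\text{uniformly in }u .
\end{equation}

In the next two statements, $L$ is split over $\Omega$, $O\subset\Omega$ is open, $\chi\in C_b^\infty$ is supported in $O^\varrho$, and $Q^\pm$ are realizations of $e^\pm$ over $\Omega^{\varrho/2}$. The constants depend on $O$ and $\chi$ only through $\varrho$ and the $C_b^\infty$ bounds of $\chi$.

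\begin{lemma}[one-sided regularity]\label{lem:energy}
Fix a sign $\pm$. Let $v\in C^1([0,\infty);L^2)$ satisfy $\norm{v(s)}\le e^{-(\delta'-\delta'')s}$ and
\[
 \partial_sv=\bigl(\pm(L-\alpha)-\delta'\bigr)v\qquad\text{as distributions on }O .
\]
Then $\norm{\chi Q^\pm v(0)}_\sigma\le C_\sigma$ for every $\sigma$.
\end{lemma}
\begin{proof}
Fix $j$ with $\varsigma_j=\pm$, and let $\mu=m_j$. The formal symbol
\[
 b=\pm(a-\alpha)\sharp e_j+c_j(1-e_j)\sharp|k|^\mu\sharp(1-e_j)-\delta'
\]
satisfies $b\sharp e_j=e_j\sharp(\pm(a-\alpha)-\delta')$. Its principal symbol is at least $c|k|^\mu$ with $c>0$; for $\mu=0$ this uses $\delta'<\delta$. Let $Q_j$ and $\hat b$ be realizations of $e_j$ and $b$ over $\Omega^{\varrho/2}$. By convex interpolation with $|k|^\mu$, we may assume that \eqref{eq:garding} holds for $\hat b$.

Choose finitely many cut-offs $\chi^0=\chi,\chi^1,\dots$ supported in $O^{\varrho/2}$, each equal to $1$ on a uniform neighborhood of the support of the previous one. Let $\tilde\chi$ be equal to $1$ on $O^{\varrho/2}$ and supported in $O^{\varrho/4}$, and set $w=Q_j\tilde\chi v$. Then
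\[
 \chi^l\partial_sw=\chi^l\hat bw+K_lv,\qquad K_l\in\OpA(S^{-\infty}).
\]
Let $g\in C_c^\infty(\R^2)$ be equal to $1$ near $0$, and let $T=\OpA(g(hk))\Lambda^\sigma$, with $0<h\le1$. This operator is smoothing, and its symbol is scalar and bounded in $S^\sigma$ uniformly in $h$. The function $w_l=T\chi^lw$ satisfies
\[
 \partial_sw_l=\hat bw_l+[T\chi^l,\hat b]w+TK_lv .
\]
The commutator has order $\sigma+\mu-1$, and its product with $1-\chi^{l+1}$ on the right is smoothing, both uniformly in $h$. By \eqref{eq:garding} and the Cauchy--Schwarz inequality,
\[
 \partial_s\norm{w_l}^2\ge c\norm{w_l}_{\mu/2}^2-C\norm{\chi^{l+1}w}_{\sigma+\mu/2-1}^2-C\norm v^2 .
\]
For fixed $h$, $w_l(s)\to0$ as $s\to\infty$. We integrate over $s\ge0$ and then let $h\to0$. By lower semicontinuity of the norms,
\[
 \norm{\chi^lw(0)}_\sigma^2+\int_0^\infty\norm{\chi^lw}_{\sigma+\mu/2}^2\,ds\le C+C\int_0^\infty\norm{\chi^{l+1}w}_{\sigma+\mu/2-1}^2\,ds .
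\]
The right side is bounded for $\sigma=1-\frac\mu2$. Each application increases $\sigma$ by one and decreases $l$ by one. This bounds $\chi w(0)$ in every $H_A^\sigma$. Since $\chi Q_j(1-\tilde\chi)$ is smoothing, summation over $j$ concludes the proof.
\end{proof}

\begin{proposition}\label{prop:local}
Let $\lambda\in\cE'$. The following bounds hold for every $\sigma$, uniformly in $z=\lambda+it$.

(a) If $v\in L^2(O)$ and $(L-z)v=0$ on $O$, then $\norm{\chi v}_\sigma\le C\norm v_{L^2(O)}$. If $\Omega=\R^2$, then $L$ is essentially self-adjoint on $C_c^\infty$.

(b) If a self-adjoint operator $H$ agrees with $L$ on $O$ and $f$ is a Fermi function, then $\norm{\chi(f(H)-Q^-)}_{0\to\sigma}\le C$.

(c) If $L$ is an insulator, $d\ge4$, and $v\in L^2(\Bl(u,d))$ solves $(L-z)v=0$, then
\[
 \norm{\chi_uv}_\sigma\le C\jp t^{-1}e^{-cd}\norm v_{L^2(\Bl(u,d))} .
\]
\end{proposition}
\begin{proof}
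(a) Extend $v$ by $0$, and apply Lemma~\ref{lem:energy} to $e^{s(\pm(z-\alpha)-\delta')}v$ for both signs. This suffices since $\chi(Q^++Q^--1)$ is smoothing. If $\Omega=\R^2$, take $\chi=1$ and $z=\alpha\pm i$. Every $L^2$ solution then lies in $H_A^m$, hence in the domain of the symmetric closure of $L$, and so it vanishes.

(b) Let $F=f(H)$ and $\psi\in\cD(H)$. The spectral support of $F\psi$ lies in $(-\infty,\alpha+\delta'']$, and that of $(1-F)\psi$ lies in $[\alpha-\delta'',\infty)$. The lemma therefore applies to $e^{s(H-\alpha-\delta')}F\psi$ with the sign $+$, and to $e^{s(\alpha-H-\delta')}(1-F)\psi$ with the sign $-$. Hence $\chi Q^+F$ and $\chi Q^-(1-F)$ map $L^2$ boundedly into $H_A^\sigma$. We conclude with
\[
 F-Q^-=Q^+F-Q^-(1-F)+(1-Q^+-Q^-)F .
\]

(c) Let $r\ge2$, $\ell\ge1$ and $r+\ell+1\le d$. Let $g$ be equal to $1$ on $\Bl(u,r)$ and supported in $\Bl(u,r+\ell)$, with derivatives of positive order $O(\ell^{-1})$. The spectral gap and part (a) give
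\[
 c\jp t\norm v_{L^2(\Bl(u,r))}\le\norm{(L-z)gv}=\norm{[L,g]v}\le C\ell^{-1}\norm v_{L^2(\Bl(u,r+\ell+1))}.
\]
Use this once with $r=2$ and $\ell=1$. Then iterate with a fixed $\ell$ so large that each step gains a factor $\frac12$. Part (a) on $\Bl(u,2)$ concludes.
\end{proof}

For a Fermi function $f$, let $\tilde f(z)=f(\lambda)+g(t)\bigl(itf'(\lambda)-\frac{t^2}2f''(\lambda)\bigr)$, where $g\in C_c^\infty(\R)$ equals $1$ near $0$. Then $\bar\partial\tilde f$ is supported in $\cE'+i\R$ and bounded by $C\min(t^2,1)$. The Cauchy--Pompeiu formula on the strip $\{|t|<T\}$ has as boundary term the Poisson average of $f$ at height $T$, which tends boundedly to $\frac12$. This gives a variant of the Helffer--Sj\"ostrand formula \cite{DS}, with a strong limit:
\begin{equation}\label{eq:HS}
 f(H)=\frac12+\lim_{T\to\infty}\frac1\pi\int_{|t|<T}\bar\partial\tilde f(z)\,(H-z)^{-1}\,d\lambda\,dt .
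\end{equation}

\begin{corollary}\label{cor:compare}
Let $H$ be self-adjoint, let $H_1$ be an insulator with Fermi projection $F_1$, and let $d\ge4$.

(a) If $H$ agrees with $H_1$ on $\Bl(u,d)$, then $\norm{\chi_u(f(H)-F_1)}_{0\to\sigma}\le Ce^{-cd}$.

(b) We have $\norm{\chi_uF_1\one_{\R^2\setminus\Bl(u,d)}}_{0\to\sigma}\le Ce^{-cd}$.

(c) If $H$ agrees on $O$ with two operators that are split over $O$, then realizations of their symbols $e^-$ differ by an operator that is smoothing over the subset of $O$ where both are realized.
\end{corollary}
\begin{proof}
For every $\psi\in L^2$, the function $v=(H-z)^{-1}\psi-(H_1-z)^{-1}\psi$ solves $(H_1-z)v=0$ on $\Bl(u,d)$, and $\norm v\le2|t|^{-1}\norm\psi$. Proposition~\ref{prop:local}(c) and \eqref{eq:HS} give (a), since $f(H_1)=F_1$. For (b), use $v=(H_1-z)^{-1}\psi$ with $\psi$ vanishing on the ball. For (c), Proposition~\ref{prop:local}(b) shows that the difference, multiplied by a cut-off, maps $L^2$ into $C^\infty$. A classical pseudo-differential operator with this property has vanishing expansion.
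\end{proof}

\section{The trace formula and the bulk invariant}\label{sec:bulk}
We first introduce an algebra containing the Fermi projections, and we compute the trace anomaly in it (Lemma~\ref{lem:anomaly}). We then treat operators obtained by gluing Fermi projections (Lemma~\ref{lem:junction}), and we prove Theorem~\ref{thm:bulk}.

\smallskip
\noindent\textbf{The algebra.} Let $\one_\ii$ be the indicator function of the unit square centered at $\ii\in\Z^2$. Let $\Psi$ be the algebra of bounded classical pseudo-differential operators of order $0$, in the ordinary sense, whose kernels are supported at bounded distance from the diagonal. Realizations of order $0$ belong to $\Psi$ for every potential, with the same principal symbol, since the magnetic phase is smooth and equals $1$ on the diagonal. Let $\cK$ consist of the operators with
\[
 \norm{\one_\ii K\one_\jj}_{\Sone}\le C_M\jp{\ii-\jj}^{-M}\qquad\text{for all }M .
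\]
Then $\cK$ is an ideal in $\cA=\Psi+\cK$. We keep track of a decomposition $T=T^\Psi+T^\cK$ of each element, the $\Psi$-part of a product being the product of the $\Psi$-parts. The Fermi projection $F$ of an insulator lies in $\cA$, with $F^\Psi$ a realization of $e^-$. This follows from Proposition~\ref{prop:local}(b), Corollary~\ref{cor:compare}(b) and \eqref{eq:tc}.

We say that $T\in\cA$ is \emph{concentrated on} a closed set $Z$ if $\one_\ii T^\Psi=0$ when $\dist(\ii,Z)$ is large, and
\[
 \norm{\one_\ii T^\cK\one_\jj}_{\Sone}\le C_M\jp{\ii-\jj}^{-M}\jp{\dist(\ii,Z)}^{-M}\qquad\text{for all }M .
\]
A function $g$ is concentrated on $\supp g$. A commutator $[T,p]$ is concentrated on $\supp dp$, since $\one_\ii[T,p]\one_\jj=0$ when $|\ii-\jj|+2<\dist(\ii,\supp dp)$. A product is concentrated on every set on which one of its factors is, by the triangle inequality. If $T$ is concentrated on several sets $Z_l$, taking geometric means gives
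\begin{equation}\label{eq:conc}
 \norm{\one_\ii T^\cK}_{\Sone}\le C_M\prod_l\jp{\dist(\ii,Z_l)}^{-M}.
\end{equation}
All constants are controlled by those of the factors. If two of the sets are transverse, then $T^\cK\in\Sone$ and $T^\Psi$ has a compactly supported kernel. In that case $T\in\Sone$ as soon as $T^\Psi$ has order $-3$.

Let $Y\in\cA$, and let $E(u,\theta)$ be the principal symbol of $Y^\Psi$. The principal symbol of $[Y^\Psi,p]$ is
\begin{equation}\label{eq:xsymb}
 \mathsf x=-i|k|^{-1}(\theta^\perp\cdot\nabla p)\,\partial_\theta E .
\end{equation}
Two such symbols commute, so $\Xi_Y(p,q)^\Psi$ has order $-3$. Hence $\Xi_Y(p,q)\in\Sone$ when $\supp dp$ and $\supp dq$ are transverse. For a Fermi projection, the $\Psi$-part is bounded in $\OpA(S^{-3})$ for $p,q$ in bounded subsets of $C_b^\infty$. By \eqref{eq:tc} and \eqref{eq:conc}, we then have, uniformly in such $p$ and $q$,
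\begin{equation}\label{eq:unif}
 \norm{\one_\ii\Xi_F(p,q)}_{\Sone}\le C_M\jp{\dist(\ii,\supp dp)}^{-M}\jp{\dist(\ii,\supp dq)}^{-M}.
\end{equation}

\begin{lemma}[trace anomaly]\label{lem:anomaly}
Let $Y\in\cA$ and $p,g\in C_b^\infty$, with $\supp dp$ and $\supp g$ transverse. Set $X=[Y,p]$ and $G=Y^2-Y$. Assume that $G^\Psi$ is smoothing over a neighborhood of $\supp dp\cap\supp g$. Then $gGX$ and $gXG$ are trace class, and
\begin{equation}\label{eq:anomaly}
 \tau_Y(p,g)+6\pi i\Tr g(GX+XG)=\int_{\R^2}g\,dp\wedge\omega ,
\end{equation}
where $\omega$ is defined by \eqref{eq:omega} from the principal symbol $E$ of $Y^\Psi$.
\end{lemma}
\begin{proof}
The operators $gGX$ and $gXG$ are concentrated on two transverse sets. Their $\Psi$-parts are smoothing, since near each point one of the three factors is. Hence they are trace class. Let $\mathcal T(Y)=\Xi_Y(p,g)+3g(GX+XG)$. Expanding both sides shows that
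\begin{equation}\label{eq:comm}
 \mathcal T(Y)=[p,g(3Y^2-2Y^3)]+[YXY,g]-[YX,gY]-[Y^2,gX]+[Y,gYX].
\end{equation}

\emph{Step 1: reduction to $Q=Y^\Psi$.} Insert $Y=Q+Y^\cK$ in \eqref{eq:comm}. In the last four commutators, each term containing $Y^\cK$ is a commutator $[S,T]$ for which $ST$ and $TS$ are trace class, by \eqref{eq:conc}. Its trace vanishes. The first commutator contributes $[p,gK]$ with $K\in\cK$. This operator is trace class, and its trace is $\sum_\ii\Tr[p,\one_\ii gK\one_\ii]=0$. Hence $\Tr\mathcal T(Y)=\Tr\mathcal T(Q)$.

By transversality and finite propagation, $\mathcal T(Q)$ is unchanged if we replace $Q$ by $\chi Q\chi$, where $\chi\in C_c^\infty$ equals $1$ on a large ball. We may then cut off $p$ and $g$ outside $\supp\chi$. All operators in \eqref{eq:comm} now have compactly supported kernels.

\emph{Step 2: commutators are divergences.} For such an operator $T$, let $s_T$ be its ordinary Weyl symbol, and let $t_T(k)=\int\tr s_T(u,k)\,du$. If $T$ has order $-3$, then $\Tr T=(2\pi)^{-2}\int t_T\,dk$. Denote by a hat the Fourier transform in $u$, and let $h(l,k)=\tr\hat s_S(l,k)\hat s_T(-l,k)$. The kernel of $T$ in momentum space is $(2\pi)^{-2}\hat s_T(k-k',\frac{k+k'}2)$. Therefore
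\[
 t_{[S,T]}(k)=(2\pi)^{-2}\int\bigl(h(l,k-\tfrac l2)-h(l,k+\tfrac l2)\bigr)\,dl=\operatorname{div}_k\mathbf v(k),
\]
where $\mathbf v(k)=-(2\pi)^{-2}\int\!\int_{-1/2}^{1/2}l\,h(l,k+sl)\,ds\,dl$. The function $h$ decays rapidly in $l$ and is a symbol in $k$, whose order $\mu$ is the sum of the orders of $S$ and $T$. The linear term of its Taylor expansion in $s$ integrates to $0$, so
\begin{equation}\label{eq:v}
 \mathbf v(k)=i\int\tr\bigl(\nabla_us_S\;s_T\bigr)\,du+O(|k|^{\mu-2}).
\end{equation}

\emph{Step 3: the flux.} Let $\Gamma=\tr(E[\nabla_uE,\partial_\theta E])$. All integrands below are supported in the original set $\supp dp\cap\supp g$. Near this set $E^2=E$, and $\mathsf x$ and $\nabla_uE$ are off-diagonal with respect to $E$. In particular, $E\mathsf xE=0$. The last four commutators in \eqref{eq:comm} have $\mu=-1$. By \eqref{eq:v} and an integration by parts, their fields add up, modulo $O(|k|^{-2})$, to
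\[
 i\int g\tr\bigl((2E-1)\,\mathsf x\,\nabla_uE\bigr)\,du=i\int g\tr\bigl(E[\mathsf x,\nabla_uE]\bigr)\,du=-|k|^{-1}\int g\,(\theta^\perp\cdot\nabla p)\,\Gamma\,du .
\]

For the first commutator, $\mu=0$. Near the same set, $3Q^2-2Q^3$ has the Weyl expansion $E+q_{-1}+\cdots$ of $Q$. Idempotency gives $q_{-1}=Eq_{-1}+q_{-1}E+\frac i2\{E,E\}$. Taking the two diagonal blocks, we find
\[
 \tr q_{-1}=-i\tr\bigl(E\{E,E\}\bigr)=-i|k|^{-1}\,\theta^\perp\cdot\Gamma .
\]
Since $\tr E$ is locally constant, the symbol of $g(3Q^2-2Q^3)$ has trace $g\tr E+g\tr q_{-1}+O(|k|^{-2})$ on $\supp dp$. The field of the first commutator is thus a constant vector plus
\[
 |k|^{-1}\int g\,\nabla p\,(\theta^\perp\cdot\Gamma)\,du+O(|k|^{-2}).
\]

The operator $\mathcal T(Q)$ has order $-3$. The divergence theorem on large disks gives
\[
 (2\pi)^2\Tr\mathcal T(Q)=\iint g\,\bigl((\theta\cdot\nabla p)(\theta^\perp\cdot\Gamma)-(\theta^\perp\cdot\nabla p)(\theta\cdot\Gamma)\bigr)\,du\,d\theta .
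\]
The bracket equals $\partial_xp\,\Gamma_y-\partial_yp\,\Gamma_x$. Multiplying by $i/2\pi$ yields \eqref{eq:anomaly}.
\end{proof}

\noindent\textbf{Junctions.} Let $P$ and $\Sigma$ be as in section~\ref{sec:main}. Taking diagonal blocks with respect to $\Sigma$, $\{P=0\}\setminus\Sigma$ and $\{P=1\}\setminus\Sigma$ shows that
\begin{equation}\label{eq:zero}
 \Tr[T,P]=0\qquad\text{if }[T,P]\in\Sone\text{ and }\one_\Sigma T\one_\Sigma\in\Sone .
\end{equation}
Let $F_1,\dots,F_N$ be Fermi projections of insulators. Let $\eta_1,\dots,\eta_N\in C_b^\infty$ have disjoint supports, set $\eta_0=1-\sum_{\nu\ge1}\eta_\nu$, and assume that $Z=\supp\eta_0$ is nonempty and transverse to $\Sigma$. Let $Q_0\in\Psi$ be such that $Q_0^2-Q_0$ and all $\eta_\nu(F_\nu^\Psi-Q_0)$ are smoothing over a neighborhood of $\Sigma$. We call
\begin{equation}\label{eq:Y}
 Y=\eta_0Q_0+\sum_{\nu\ge1}\eta_\nu F_\nu
\end{equation}
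a \emph{junction}. It need not be self-adjoint. Near $\Sigma$, $Y^\Psi-Q_0$ is smoothing.

\begin{lemma}\label{lem:junction}
Let $Y$ be a junction, $X=[Y,P]$ and $G=Y^2-Y$.

(a) The operators $GX$, $XG$, $[G,P]$, $\one_\Sigma G$ and $G\one_\Sigma$ are trace class.

(b) The number $\cI(Y)=12\pi i\Tr XG$ is an integer.

(c) We have $\cI(Y)=\sum_{\nu\ge1}\tau_{F_\nu}(P,\eta_\nu)+\int\eta_0\,dP\wedge\omega$, where $\omega$ is associated with $Q_0$.
\end{lemma}
\begin{proof}
(a) Let $d=\dist(\ii,Z)$ be large. The ball $\Bl=\Bl(\ii,d)$ is connected, so a single $\eta_\nu$ equals $1$ on it, and $\one_\Bl(Y-F_\nu)=0$. Since $F_\nu^2=F_\nu$,
\[
 \one_\ii G=\one_\ii F_\nu(Y-F_\nu)=\one_\ii F_\nu^\cK\one_{\R^2\setminus\Bl}(Y-F_\nu).
\]
Let $\eta'$ be a cut-off equal to $1$ on a large bounded-distance neighborhood of $Z$ and supported in a larger one. The identity shows that $G$ is concentrated on $Z$, for the decomposition with $\Psi$-part $\eta'G^\Psi$. This part is smoothing near $\Sigma$. Let $\chi$ be a cut-off equal to $1$ on $\Sigma$ and supported close to it. Then $GX$, $XG$, $[G,P]$, $\chi G$ and $G\chi$ are concentrated on $Z$ and on $\Sigma$, and their $\Psi$-parts are smoothing. This proves (a).

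(b) We adapt the usual index computation \cite{ASS,EG,Bal26}. Let $h$ and $h'$ denote an entire function vanishing at $0$ and $1$ and its derivative. Write $h(Y)=h_1(Y)G$, and set $\lambda(h)=\Tr h(Y)X$. The operator $[h(Y),P]=h_1(Y)[G,P]+[h_1(Y),P]G$ is trace class, the second term being a convergent series of multiples of $Y^l(XG)Y^{l'}$. Its trace vanishes by \eqref{eq:zero}. If $\tilde h$ is another such function, power series and cyclicity give
\[
 \Tr\tilde h(Y)[h(Y),P]=\lambda(\tilde hh').
\]
Hence $\lambda((h\tilde h)')=\Tr[(h\tilde h)(Y),P]=0$. Every entire function with double zeros at $0$ and $1$ is such a product $h\tilde h$. Thus $\lambda(h)=0$ when $\int_0^1h=0$, and in general $\lambda(h)=-6\Tr(GX)\int_0^1h$. For $U=e^{2\pi iY}$, we obtain
\[
 \Tr U^{-1}[U,P]=\Tr(U^{-1}-1)[U-1,P]=\lambda\bigl(2\pi i(1-e^{2\pi i\,\cdot})\bigr)=-\cI(Y).
\]
Let $\mathsf P=\one_{\{P>1/2\}}$. The function $P-\mathsf P$ is supported in $\Sigma$, so its products with $U^{\pm1}-1$ on either side are trace class by (a). By cyclicity, replacing $P$ by $\mathsf P$ does not change the trace. Taking diagonal blocks with respect to $\mathsf P$, we get
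\[
 -\cI(Y)=\Tr(\mathsf P-\mathsf PU^{-1}\mathsf PU\mathsf P)-\Tr(\mathsf P-\mathsf PU\mathsf PU^{-1}\mathsf P).
\]
This is the Fredholm index of $\mathsf PU\mathsf P$ on the range of $\mathsf P$ \cite[Proposition~19.1.14]{Hor}.

(c) For large $r$ and $\nu\ge1$, let $\eta_\nu^r$ be the indicator function of $\{u\in\supp\eta_\nu:\dist(u,Z)>r\}$ convolved with a fixed mollifier of radius $1$. Let $\eta_0^r=1-\sum_{\nu\ge1}\eta_\nu^r$. This function is supported within distance $r+1$ of $Z$, and it tends boundedly to $1$. Apply Lemma~\ref{lem:anomaly} with $g=\eta_0^r$, and use (a):
\[
 \cI(Y)=\lim_{r\to\infty}\Bigl(\sum_{\nu\ge1}\tau_Y(P,\eta_\nu^r)+\int\eta_0^r\,dP\wedge\omega\Bigr).
\]

The difference $\Xi_Y(P,\eta_\nu^r)-\Xi_{F_\nu}(P,\eta_\nu^r)$ is a sum of products that each contain $Y-F_\nu$. It is therefore concentrated, uniformly in $r$, on the three sets $\Sigma$, $\supp\eta_\nu^r$ and $\supp(1-\eta_\nu)$. The last two are at distance at least $r-1$, so the $\Psi$-part vanishes for large $r$. Moreover, a closed ball that meets both of them meets $Z$. The larger of the distances from $\ii$ to these two sets is thus at least $\max(\dist(\ii,Z),\frac{r-1}2)$. By \eqref{eq:conc} and transversality, the trace norm of the difference tends to $0$. We may hence replace $\tau_Y$ by $\tau_{F_\nu}$ in the limit.

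Finally, Lemma~\ref{lem:anomaly} for the projection $F_\nu$ gives
\[
 \tau_{F_\nu}(P,\eta_\nu-\eta_\nu^r)=\int(\eta_\nu-\eta_\nu^r)\,dP\wedge\omega .
\]
Here we used that $F_\nu^\Psi$ and $Q_0$ have the same principal symbol near $\Sigma\cap\{\eta_\nu\ne0\}$. Since $\eta_0^r-\sum_{\nu\ge1}(\eta_\nu-\eta_\nu^r)=\eta_0$, part (c) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bulk}]
Uniqueness follows by taking switches $p(x)$ and $q(y)$ whose derivatives concentrate at a point. For existence, define the expression, antisymmetric in $p$ and $q$,
\[
 \mathsf n(h;p,q)=2\pi i\Tr h\,\Xi_F(p,q)+\frac1{2\pi}\int h\,\Theta\,dp\wedge dq .
\]
By Lemma~\ref{lem:anomaly} and an integration by parts,
\begin{equation}\label{eq:nzero}
 \mathsf n(1;p,g)=0\qquad\text{if }\supp dp\text{ and }\supp g\text{ are transverse}.
\end{equation}

\emph{Step 1: a discrete cycle.} Let $\phi_\ii$ be the integer translates of a function $\phi\in C_c^\infty$ such that $\sum\phi_\ii=1$ and $\sum\ii\,\phi_\ii(u)=u$. A product of two tent functions, convolved with an even mollifier, has these properties. Set $n_{\ii\jj\kk}=\mathsf n(\phi_\ii;\phi_\jj,\phi_\kk)$. Since $d\Theta$ is bounded, \eqref{eq:unif} gives
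\[
 |n_{\ii\jj\kk}|\le C_M\jp\ii\,\jp{\ii-\jj}^{-M}\jp{\ii-\kk}^{-M}.
\]
The sum of $n_{\ii\jj\kk}$ over $\ii$ vanishes by \eqref{eq:nzero}. The sums over $\jj$ and over $\kk$ vanish because constants commute with $F$. Consequently,
\begin{equation}\label{eq:cycle}
 \sum n_{\ii\jj\kk}(\lambda_{\ii\jj}+\lambda_{\jj\kk}+\lambda_{\kk\ii})=0
\end{equation}
for every array $\lambda$ such that $|\lambda_{\ii\jj}|\le C\jp{\ii-\jj}$ and $\lambda_{\ii\jj}=0$ unless $\jp{\ii-\jj}\ge c\jp\ii^{\kappa}$, for some $c,\kappa>0$. These conditions make all sums absolutely convergent.

Let $\triangle_{\ii\jj\kk}$ be the oriented triangle with these vertices. For a smooth compactly supported $2$-form $\beta$, set $\ell(\beta)=\sum n_{\ii\jj\kk}\int_{\triangle_{\ii\jj\kk}}\beta$. By Stokes' theorem and \eqref{eq:cycle}, $\ell$ vanishes on differentials of compactly supported $1$-forms. Hence $\ell(\beta)=\tilde J\int\beta$ for a constant $\tilde J$.

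\emph{Step 2: formula \eqref{eq:kubo}.} Let $p_\ii=p(\ii)$ and $\bar p=\sum p_\ii\phi_\ii$, and likewise for $q$. The function $p-\bar p$ is supported at bounded distance from $\supp dp$, and similarly for $q$. By \eqref{eq:nzero} and \eqref{eq:unif},
\[
 \mathsf n(1;p,q)=\mathsf n(1;\bar p,\bar q)=\sum n_{\ii\jj\kk}(p_\jj-p_\ii)(q_\kk-q_\ii).
\]
By antisymmetry in $(\jj,\kk)$, the last product may be replaced by the signed area of the triangle with vertices $(p_\ii,q_\ii)$, $(p_\jj,q_\jj)$, $(p_\kk,q_\kk)$. This area equals $\int_{\triangle_{\ii\jj\kk}}dp\wedge dq-(\lambda_{\ii\jj}+\lambda_{\jj\kk}+\lambda_{\kk\ii})$, where
\[
 \lambda_{\ii\jj}=\int_{[\ii,\jj]}p\,dq-\tfrac12(p_\ii+p_\jj)(q_\jj-q_\ii).
\]
We have $\lambda_{\ii\jj}=0$ unless the segment $[\ii,\jj]$ meets both $\supp dp$ and $\supp dq$. By transversality, \eqref{eq:cycle} applies, and $\mathsf n(1;p,q)=\ell(dp\wedge dq)=\tilde J\int dp\wedge dq$. This is \eqref{eq:kubo} with $J=\tilde J-\Theta/2\pi$.

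For the translates of two fixed switches, $\tau_F(p,q)$ is bounded by \eqref{eq:unif}. Since $dJ$ is bounded, $J$ and $\Theta$ are bounded. The factor $\jp\ii$ can thus be dropped from the bound on $n_{\ii\jj\kk}$.

\emph{Step 3: part (b).} The identity $\sum\ii\,\phi_\ii=u$ gives
\[
 \phi_\ii\,\Xi_F(x,y)=\sum_{\jj,\kk}(\jj-\ii)_1(\kk-\ii)_2\,\phi_\ii\,\Xi_F(\phi_\jj,\phi_\kk).
\]
The series converges in trace norm, with a bound uniform in $\ii$. Hence $\mathsf n(\phi_\ii;x,y)=\sum_{\jj,\kk}n_{\ii\jj\kk}\int_{\triangle_{\ii\jj\kk}}dx\wedge dy$. With $h=\sum_{\ii\in\mathsf S}\phi_\ii$, we obtain
\[
 \ell(h\,dx\wedge dy)-\mathsf n(h;x,y)=\sum n_{\ii\jj\kk}\int_{\triangle_{\ii\jj\kk}}\bigl(h-\one_{\mathsf S}(\ii)\bigr)\,dx\wedge dy=O(r),
\]
since only triangles that come within bounded distance of $\partial\mathsf S$ contribute. Thus $2\pi i\Tr h\,\Xi_F(x,y)=\int hJ\,du+O(r)$. Replacing $h$ by $\one_{\mathsf S}$ costs another $O(r)$.

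\emph{Step 4: integrality.} Complex Grassmannians are connected and simply connected. There is therefore a smooth projector $E$ on $[-2,2]\times\R\times S^1$ equal to $E^\infty$ for $y\ge1$ and to a constant projector $E_0$ for $y\le-1$. Let $g(y)$ be a switch equal to $0$ for $y\le\frac32$ and to $1$ for $y\ge2$. Apply \eqref{eq:fed} to $E+g(e^--E^\infty)$ over $\{|x|<2\}$. The resulting idempotent equals $e^-$ for $y>2$ and $E_0$ for $y<-1$. Let $Q_0$ be a realization of it over $\{|x|<1\}$.

The matrix $E_0$ is the Fermi projection of the insulator with symbol $\alpha+(1-2E_0)(\delta+|k|^2)$, and its Hall function is $0$. Form the junction of $F_1=F$ and $F_2=E_0$, with $\eta_1=g(y-2)$ and $\eta_2=g(-y-2)$, and with a switch $P(x)$ varying inside $(-1,1)$. Let $\Theta_E$ be a Berry phase of $E$. By Lemma~\ref{lem:junction} and an integration by parts,
\[
 \Bigl(J+\frac{\Theta_E}{2\pi}\Bigr)\Big|_{y>3}-\frac{\Theta_E}{2\pi}\Big|_{y<-3}=\cI(Y)\in\Z .
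\]
For $y<-3$, $\Theta_E/2\pi$ is the winding number of a determinant, up to sign. For $y>3$, $\Theta_E-\Theta\in2\pi\Z$. Hence $\tilde J\in\Z$.
\end{proof}

\section{The interface current and the bulk--interface correspondence}\label{sec:interface}
This section proves Theorem~\ref{thm:main}. We compare $F=f(H)$ with a junction $Y$. Their difference is not controlled in the wall away from the section, but its commutator with $P$ is trace class, and this suffices.

Assume (S), with $\varepsilon\le\frac16$, and let $d(u)=\dist(u,\cW)$. If $d(u)>0$, the ball $\Bl(u,d(u))$ lies in a single $\Omega_\nu$. Choose $\eta_\nu\in C_b^\infty$ supported in $\Omega_\nu\cap\{d\ge5\}$ and equal to $1$ on $\Omega_\nu\cap\{d\ge6\}$. Let $F_\nu$ be the Fermi projection of $H_\nu$, and let $Q_0$ be a realization over $(\Sigma_{6\varepsilon})^\varepsilon$ of the symbol $e^-$ of $L$. By Corollary~\ref{cor:compare}(c), \eqref{eq:Y} defines a junction $Y$. It does not depend on $f$. Set
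\[
 O=\Sigma_{3\varepsilon}\cup\{u:d(u)>6+\dist(u,\Sigma)\},\qquad O^c=\R^2\setminus O .
\]
Transversality gives, for some $c,\kappa>0$,
\begin{equation}\label{eq:geom}
 \jp{d(u)}\ge c\jp u^\kappa\ \text{ on }O,\qquad \jp{\dist(u,\Sigma)}\ge c\jp u^\kappa\ \text{ on }O^c .
\end{equation}
Moreover, $O\cap\supp\eta_0$ is a bounded subset of $\Sigma_{3\varepsilon}$. If $\dist(u,\Sigma)\le1$ and $d(u)>7$, then $\Bl(u,\frac12(d(u)-7))\subset O$.

Let $\chi\in C_b^\infty$ be equal to $1$ on $\Sigma_\varepsilon$ and supported in $\Sigma_{2\varepsilon}$. We claim that
\begin{equation}\label{eq:dom}
 \psi\in\cD(H),\quad\chi\psi\in H_A^m\quad\Longrightarrow\quad P\psi\in\cD(H),\quad HP\psi-PH\psi=[L,P]\psi .
\end{equation}
Indeed, $\chi\psi$ and $P\chi\psi$ are limits in $H_A^m$ of functions in $C_c^\infty(\Sigma_{6\varepsilon})$. They therefore lie in $\cD(H)$, and $H$ acts on them as $L$. Condition (S3) applies to the remainder $(1-\chi)\psi$.

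\begin{lemma}\label{lem:compare}
Let $f$ be a Fermi function, $F=f(H)$ and $\Delta=F-Y$.

(a) For $\Phi\in C_c^\infty(\cE)$, $\chi\Phi(H)$ maps $L^2$ into every $H_A^\sigma$, and $[L,P]\Phi(H)\in\Sone$.

(b) For $T\in\cA$, the operators $[T,P]\one_{O^c}$, $\one_{O^c}[T,P]$ and $\one_\Sigma T\one_{O^c}$ are trace class.

(c) The operators $\one_O\Delta$ and $[\Delta,P]$ are trace class.
\end{lemma}
\begin{proof}
(a) We may assume that $\Phi$ is real and, after increasing $\delta''$, that it is a difference of two Fermi functions. The first claim follows from Proposition~\ref{prop:local}(b). By \eqref{eq:tc}, each $\one_\ii[L,P]\Phi(H)$ is then trace class, and it vanishes unless $\dist(\ii,\Sigma)\le1$. For large $d(\ii)$, we have $[L,P]=[H_\nu,P]$ near $\ii$, and Corollary~\ref{cor:compare}(a) bounds the trace norm by $Ce^{-cd(\ii)}$. These bounds are summable by transversality.

(b) The contributions of $T^\cK$ are summable by \eqref{eq:conc} and \eqref{eq:geom}. For $T^\Psi$, finite propagation and \eqref{eq:geom} confine the kernels to a bounded set. There we may replace $\one_{O^c}$ and $\one_\Sigma$ by smooth cut-offs with disjoint supports, and the kernels become smooth.

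(c) We have $\Delta=\eta_0(F-Q_0)+\sum_{\nu\ge1}\eta_\nu(F-F_\nu)$. The operator $\one_O\eta_0(F-Q_0)$ is trace class by Proposition~\ref{prop:local}(b) and \eqref{eq:tc}. By Corollary~\ref{cor:compare}(a), $\norm{\one_\ii\eta_\nu(F-F_\nu)}_{\Sone}\le Ce^{-cd(\ii)}$, which is summable over the squares meeting $O$ by \eqref{eq:geom}. Hence $\one_O\Delta\in\Sone$, and so $\one_O[\Delta,P]\in\Sone$. In view of (b), it remains to show that $\one_{O^c}[F,P]$ is trace class, or equivalently its adjoint.

Let $R=(H-z)^{-1}$, with $\lambda\in\cE'$ and $t\ne0$, and let $\psi$ vanish on $O$. Then $v=R\psi$ solves $(L-z)v=0$ on $\Sigma_{3\varepsilon}$. It also solves $(H_\nu-z)v=0$ on the ball $\Bl(\ii,\frac12(d(\ii)-7))$, for the appropriate $\nu$, whenever $\dist(\ii,\Sigma)\le1$ and $d(\ii)\ge15$. Proposition~\ref{prop:local}(a),(c) and the summation used in (a) give $\chi v\in H_A^m$ and
\[
 \norm{[L,P]R\one_{O^c}}_{\Sone}\le C|t|^{-1}.
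\]
By \eqref{eq:dom}, $(H-z)Pv=P\psi+[L,P]v$. Therefore $[R,P]\one_{O^c}=-R[L,P]R\one_{O^c}$, which has trace norm at most $Ct^{-2}$. This is integrable against $\bar\partial\tilde f$, and \eqref{eq:HS} gives $[F,P]\one_{O^c}\in\Sone$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:compare}(a) and \eqref{eq:dom}, $[H,P]\varphi'(H)=[L,P]\varphi'(H)$ is trace class.

\emph{Step 1: from the junction to $F$.} Let $Y_s=Y+s\Delta$, $X_s=[Y_s,P]$ and $G_s=Y_s^2-Y_s$, with $X=X_0$ and $G=G_0$. Writing $\Delta=\one_O\Delta+\one_{O^c}\Delta$, Lemma~\ref{lem:compare}(b),(c) show that $[T,P]\Delta$ and $\one_\Sigma T\Delta$ are trace class for all $T\in\cA$. Since $XY=[Y^2,P]-YX$, the operators $X\Delta$ and $XY\Delta$ are trace class. Hence so are $X_s\Delta$ and $X_sY_s\Delta$. Moreover,
\[
 G_s=G+s(Y\Delta+\Delta Y-\Delta)+s^2\Delta^2 .
\]
By Lemma~\ref{lem:junction}(a), $\one_\Sigma G_s\in\Sone$, and $X_sG_s$ is a polynomial in $s$ with coefficients in $\Sone$. Cyclicity and \eqref{eq:zero} give
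\[
 \partial_s\Tr X_sG_s=\Tr\bigl(G_s[\Delta,P]+(X_sY_s+Y_sX_s-X_s)\Delta\bigr)=\Tr[G_s\Delta,P]=0 .
\]
Thus $12\pi i\Tr[F,P](F^2-F)=\cI(Y)$.

\emph{Step 2: from $F$ to the current.} Let $\Phi=f^2-f$ and $\mathsf E=\one_{\cE'}(H)$. Consider the bounded operators $\hat H=H\mathsf E$ and $\hat P=\mathsf EP\mathsf E$ on the range of $\mathsf E$. By Lemma~\ref{lem:compare}(a) and \eqref{eq:dom}, $[\hat H,\hat P]=\mathsf E[L,P]\mathsf E\in\Sone$. Duhamel's formula and cyclicity give
\[
 \Tr[e^{is\hat H},\hat P]\Phi(\hat H)=is\Tr[\hat H,\hat P]e^{is\hat H}\Phi(\hat H).
\]
Integrating against the Fourier transform of a test function equal to $f$ near $\cE'$, we obtain
\[
 \Tr[F,P]\Phi(H)=\Tr[f(\hat H),\hat P]\Phi(\hat H)=\Tr[L,P](f'\Phi)(H).
\]
The switch $\varphi_f=1-3f^2+2f^3$ satisfies $\varphi_f'=6f'\Phi$. By Step~1,
\begin{equation}\label{eq:phif}
 2\pi\Tr i[H,P]\varphi_f'(H)=\cI(Y)
\end{equation}
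for every Fermi function $f$ and every $\delta''<\delta$.

\emph{Step 3: general switches.} A given switch $\varphi$ differs from some $\varphi_{f_0}$ by a real function $\Phi_0\in C_c^\infty(\cE)$. Increasing $\delta''$ if necessary, choose a Fermi function $f$ with $0<f<1$ on $\supp\Phi_0$, and set $f_s=f+s\Phi_0/(6(f^2-f))$. Then $\varphi_{f_s}$ is a polynomial in $s$ whose linear coefficient is $\Phi_0$. Applying \eqref{eq:phif} to $f_s$ gives $\Tr[H,P]\Phi_0'(H)=0$. Hence $2\pi\sigma_I=\cI(Y)$.

By Lemma~\ref{lem:junction}(b),(c) and Theorem~\ref{thm:bulk}, this number is an integer and is given by \eqref{eq:main} for our choice of the $\eta_\nu$. Another admissible choice changes $\eta_\nu$ by a function $g$ such that $g\,dP$ has compact support in $\Omega_\nu$. On this support $dJ_\nu=-\omega$, so $\int J_\nu\,dP\wedge dg=\int g\,dP\wedge\omega$. This cancels the change of the last term of \eqref{eq:main}.
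\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:straight}]
The wall $\{|y|\le y_0\jp x^\gamma\}$ is transverse to every bounded vertical strip, so (S) holds. Let $I'\subset I$ be a bounded open interval containing $x_0$ and $\supp P'$. On $I'\times\R$, we have $\omega=d\Theta/2\pi$. The function $J_\pm+\Theta/2\pi$ is a constant $\tilde J_\pm$ on the connected set $(I'\times\R)\cap\Omega_\pm$. Choose $\eta_\pm$ depending only on $y$ over $I'$. Then $\int dP\wedge d\eta_\pm=\pm1$, and \eqref{eq:integer} gives $2\pi\sigma_I=\tilde J_+-\tilde J_-$. Evaluating these constants at $(x_0,y_\pm)$ yields \eqref{eq:straight}.

Under (N$'$), Proposition~\ref{prop:suff}(b) shows that $H$ is split over $\R^2$ and that $H_\pm$ are insulators. Since $H$ is then the maximal realization of a differential operator, (S3) holds. We may therefore take $I=\R$ and $\gamma=0$. Under (N), the constant bulk operators are insulators by Proposition~\ref{prop:suff}(c), and $J_\pm=J(a_\pm,B_\pm;\alpha)$ by Theorem~\ref{thm:bulk}(b). With $y_\pm=\pm y_0$, formula \eqref{eq:straight} is \eqref{eq:BIC}.
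\end{proof}

\begin{thebibliography}{99}\small\setlength{\itemsep}{0pt}
\bibitem{ASS} J.~E.~Avron, R.~Seiler and B.~Simon, Charge deficiency, charge transport and comparison of dimensions, \emph{Comm.\ Math.\ Phys.} 159 (1994), 399--422.
\bibitem{BCNMS} G.~Baardink, G.~Cassella, L.~Neville, P.~A.~Milewski and A.~Souslov, Complete absorption of topologically protected waves, arXiv:2010.07342.
\bibitem{Bal22} G.~Bal, Topological invariants for interface modes, \emph{Comm.\ Partial Differential Equations} 47 (2022), 1636--1679.
\bibitem{BEC} G.~Bal, A bulk--edge correspondence for two-dimensional self-adjoint boundary and interface problems, arXiv:2610.05616.
\bibitem{Bal26} G.~Bal, Interface currents of magnetized differential systems: quantization and bulk--interface correspondence, arXiv:2611.29719.
\bibitem{BY} G.~Bal and J.~Yu, Topological equatorial waves and violation (or not) of the bulk edge correspondence, \emph{J.\ Phys.\ A} 57 (2024), 405204.
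\bibitem{CV} M.~Capoferri and D.~Vassiliev, Invariant subspaces of elliptic systems I: pseudodifferential projections, arXiv:2103.14325.
\bibitem{CMS} H.~D.~Cornean, M.~Moscolari and K.~S.~S{\o}rensen, Bulk--edge correspondence for unbounded Dirac--Landau operators, \emph{J.\ Math.\ Phys.} 64 (2023), 021902.
\bibitem{DS} M.~Dimassi and J.~Sj\"ostrand, \emph{Spectral Asymptotics in the Semi-Classical Limit}, Cambridge University Press, 1999.
\bibitem{DZ} A.~Drouot and X.~Zhu, The bulk-edge correspondence for curved interfaces, arXiv:2408.07950.
\bibitem{EG} P.~Elbau and G.~M.~Graf, Equality of bulk and edge Hall conductance revisited, \emph{Comm.\ Math.\ Phys.} 229 (2002), 415--432.
\bibitem{EGS} A.~Elgart, G.~M.~Graf and J.~H.~Schenker, Equality of the bulk and edge Hall conductances in a mobility gap, \emph{Comm.\ Math.\ Phys.} 259 (2005), 185--221.
\bibitem{Fed} B.~V.~Fedosov, \emph{Deformation Quantization and Index Theory}, Akademie Verlag, 1996.
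\bibitem{FS} D.~E.~Fernandes and M.~G.~Silveirinha, Topological origin of electromagnetic energy sinks, arXiv:1807.09234.
\bibitem{HH} J.~W.~Helton and R.~E.~Howe, Traces of commutators of integral operators, \emph{Acta Math.} 135 (1975), 271--305.
\bibitem{Hor} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.
\bibitem{IMP} V.~Iftimie, M.~M\u{a}ntoiu and R.~Purice, Magnetic pseudodifferential operators, \emph{Publ.\ RIMS} 43 (2007), 585--623.
\bibitem{IMP2} V.~Iftimie, M.~M\u{a}ntoiu and R.~Purice, Commutator criteria for magnetic pseudodifferential operators, \emph{Comm.\ Partial Differential Equations} 35 (2010), 1058--1094.
\bibitem{KS} J.~Kellendonk and T.~Stoiber, The role of self-adjoint extensions in the bulk-edge correspondence, arXiv:2510.01368.
\bibitem{LT} M.~Ludewig and G.~C.~Thiang, Quantization of conductance and the coarse cohomology of partitions, arXiv:2308.02819.
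\bibitem{MS} A.~Martinian and T.~Stoiber, Kubo formulas and bulk-edge correspondence for curved boundaries, arXiv:2608.29524.
\bibitem{MN} R.~B.~Melrose and V.~Nistor, Homology of pseudodifferential operators I. Manifolds with boundary, arXiv:funct-an/9606005.
\bibitem{QB21} S.~Quinn and G.~Bal, Approximations of interface topological invariants, \emph{SIAM J.\ Math.\ Anal.} 56 (2024), 5521--5582.
\bibitem{QB22} S.~Quinn and G.~Bal, Asymmetric transport for magnetic Dirac equations, \emph{Pure Appl.\ Anal.} 6 (2024), 353--377.
\bibitem{Roe} J.~Roe, Coarse cohomology and index theory on complete Riemannian manifolds, \emph{Mem.\ Amer.\ Math.\ Soc.} 104 (1993), no.~497.
\bibitem{Simon} B.~Simon, \emph{Trace Ideals and Their Applications}, 2nd ed., American Mathematical Society, 2005.
\end{thebibliography}
\end{document}
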